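\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ub}{\overline{u}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Graph}{Graph}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Dynamical stability of graphical translators]{Dynamical stability of graphical translators by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of J.~Park's existence theorem for graphical mean curvature flow over a slab, and of his dynamical stability theorems for the grim reaper, for translators over strips, and for asymptotically cylindrical translators. In the last case we use no classification of ancient flows. Its place is taken by a local maximum principle for the sum of the interior and exterior ball curvatures. Each stability theorem comes out with weaker hypotheses or a sharper conclusion.
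\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hypersurfaces $M_t\subset\R^{n+1}$ form a mean curvature flow when they move with normal velocity $\vec H$. For $M_t=\Graph(u(\cdot,t))$ this means
\begin{equation}\label{mcf}
u_t=Q[u]:=a^{ij}(Du)D_{ij}u,\qquad a^{ij}(p)=\delta_{ij}-\frac{p_ip_j}{1+|p|^2}.
\end{equation}
Entire graphs flow for all time \cite{EH,CSS}, and proper graphs over domains were treated by S\'aez and Schn\"urer \cite{SS}. Park \cite{P} proved an existence theorem over the slab $\Omega^n_b=\R^{n-1}\times(-b,b)$ and three stability theorems. We reprove all four. A \emph{longtime solution starting from} $u_0\in C^0(\Omega)$ is a solution $u\in C^\infty(\Omega\times(0,\infty))\cap C^0(\Omega\times[0,\infty))$ of \eqref{mcf} with $u(\cdot,0)=u_0$.

\begin{theorem}[{\cite[Theorem 1.1]{P}}]\label{T:exist}
Every $u_0\in C^0(\Omega^n_b)$ has a longtime solution $u$. If $|u_0|\to\infty$ uniformly as $|x_n|\to b$, then $u$ can be chosen so that each $u(\cdot,t)$ has this property, and hence has a complete graph.
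\end{theorem}

A \emph{translator} is a function $\ub$ with complete graph $\Mb$ and $Q[\ub]=1$, so that $\ub+t$ solves \eqref{mcf}. Translators model type II singularities. The stability problem is whether the flow returns to $\ub+t$, up to a translation, when
\begin{equation}\label{close}
|u_0-\ub|\le C_0<\infty .
\end{equation}

We begin with the grim reaper. Its stability was proved by Wang and Wo \cite{WW} for $C^{2+\alpha}$-bounded perturbations with finitely many inflection points; see also \cite{CCD} for convex curves. In \cite[Theorem 1.3]{P} the initial curve has bounded curvature and finite total curvature. Neither assumption is needed.

\begin{theorem}\label{T:grim}
Let $\ub=-\log\cos x$ on $I=(-\frac\pi2,\frac\pi2)$, and let $u_0\in C^0(I)$ satisfy \eqref{close}. There is a longtime solution starting from $u_0$ such that
\[
u(\cdot,t)-t\to\ub+\frac1\pi\int_I(u_0-\ub)\,dx\quad\text{in }C^\infty_{loc}(I)\text{ as }t\to\infty .
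\]
\end{theorem}

The translators over strips are the (tilted) grim reaper planes and the strictly convex $\Delta$-wings \cite{SX,HIMW}. For convex $u_0$, the next statement is \cite[Theorem 1.6]{P}.

\begin{theorem}\label{T:strip}
Let $\ub$ be a translator over $\Omega^2_b$, and let $u_0\in C^0(\Omega^2_b)$ satisfy \eqref{close}. There is a longtime solution starting from $u_0$ such that every sequence $t_j\to\infty$ has a subsequence along which
\[
u(x,t+t_j)-t_j\to\ub(x_1+c_1,x_2)+t+c_0\quad\text{in }C^\infty_{loc}(\Omega^2_b\times\R).
\]
The constants satisfy $|c_0|+|c_1|\tan\theta\le C_0$, where $\theta=\arccos\frac{\pi}{2b}$, and $c_1=0$ for a (tilted) grim reaper plane.
\end{theorem}

In higher dimensions, Clutterbuck, Schn\"urer and Schulze \cite{CSS} proved that the bowl soliton is stable under decaying perturbations. The deepest result of \cite{P} concerns bounded perturbations in the following larger class.

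\begin{definition}\label{D:cyl}
An ancient flow $M_t$ is \emph{asymptotically cylindrical} if, for some $\lambda_j\to0$, the flows $\lambda_jM_{t/\lambda_j^2}$, $t<0$, converge locally smoothly with multiplicity one to $\mathbf S^{n-k}(\sqrt{-2(n-k)t})\times\R^k$, where $1\le k\le n-1$. We use the same term for a translator when $\Mb+te_{n+1}$ has this property.
\end{definition}

\begin{theorem}\label{T:cyl}
Let $\ub:\R^n\to\R$ be an asymptotically cylindrical translator. Let $u_0\in C^2(\R^n)$ satisfy \eqref{close} and be mean convex, that is, $Q[u_0]\ge0$. There is a longtime solution starting from $u_0$ such that every sequence $t_j\to\infty$ has a subsequence along which, for some $|c|\le C_0$,
\[
u(x,t+t_j)-t_j\to\ub(x)+t+c\quad\text{in }C^\infty_{loc}(\R^n\times\R).
\]
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.9]{P}, with the added information that the translation is vertical. We do not treat the variant \cite[Corollary 1.12]{P}, in which an entropy bound replaces mean convexity.
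\end{remark}

\subsection*{Outline of the proof strategy}
As in \cite{P}, we pass to an eternal limit lying between two copies of $\ub+t$. The problem is to identify it. For Theorem \ref{T:cyl}, Park uses the classification and the fine asymptotics of Bamler and Lai \cite{BL1,BL2}. Choi and Haslhofer \cite{CH} have since shortened part of that classification, but not the case of translators other than bowls and their products.

We instead join the limit to $\ub+t+C_0$ by a monotone family of flows. The derivative of this family is a Jacobi field $f$ with $0\le f\le H$. We show that such a field is a constant multiple of $H$, so the flows in the family are time translates of one another.

The tool is a local noncollapsing estimate, Proposition \ref{P:local}. Quantitative noncollapsing goes back to Sheng and Wang \cite{SW} and Andrews \cite{A12}. Andrews, Langford and McCoy \cite{ALM} compared ball curvatures with Jacobi fields, and Brendle \cite{B} found the gradient term that we need. The closest earlier estimate is that of Brendle and Naff \cite{BN}, which assumes $|A|\le\Lambda H$ throughout the region. Our observation is that this assumption disappears when the interior and exterior ball curvatures are added, because the terms containing $A$ then cancel.

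In the other three theorems, an explicit barrier, an energy estimate and a sliding argument replace the ancient pancakes, pseudolocality, the zero set theorem and Hamilton's Harnack inequality used in \cite{P}. We also prove the required uniqueness of $\Delta$-wings directly.

Section \ref{S:pre} lists the results we quote; Park's proofs rely on results of each of these kinds as well. Sections \ref{S:exist}--\ref{S:cyl} prove the four theorems in order. The last three sections are independent of each other.

\section{Notations and preliminaries}\label{S:pre}

On a graphical flow let $v=\sqrt{1+|Du|^2}$, $\nu=(-Du,1)/v$, $A=D^2u/v$ and $H=u_t/v$, and let $g$ be the induced metric. Put $\Box=\partial_t-\Delta_{M_t}$, with $\partial_t$ taken along normal trajectories. The position vector, the normal and the Weingarten map satisfy
\[
\Box X=0,\qquad \Box\nu=|A|^2\nu,\qquad \Box A^i_j=|A|^2A^i_j .
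\]
A \emph{Jacobi field} is a solution of $\Box f=|A|^2f$. If $q$ solves the linearization of \eqref{mcf} at $u$, then $q/v$ is a Jacobi field. In particular $H$ is one.

The difference of two solutions of \eqref{mcf} solves a linear parabolic equation without zeroth order term, so the weak and strong maximum principles apply. Besides linear theory, we use four facts.

\smallskip\noindent
\textbf{(F1) Interior estimates} \cite{CM,EH}. A locally uniformly bounded family of solutions of \eqref{mcf} on an open subset of $\R^n\times\R$ is precompact in $C^\infty_{loc}$.

\smallskip\noindent
\textbf{(F2) The Dirichlet problem} \cite[Chapters VIII and XII]{L}. Let $D$ be a smooth bounded domain and $\chi\in C^\infty(\overline D\times[0,T])$. Suppose that there are upper and lower barriers with uniformly bounded gradients at the points of $\partial D\times[0,T]$. Then \eqref{mcf} has a solution that is continuous on $\overline D\times[0,T]$ and equals $\chi$ on the parabolic boundary. (The barriers bound $Du$ on the boundary, and $D_iu$ obeys the maximum principle.)

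\smallskip\noindent
\textbf{(F3) Monotonicity and local regularity} \cite{H,W05}. For a smooth properly embedded flow with bounded area ratios, the Gaussian ratio
\[
\Theta(X,t;r)=\int_{M_{t-r^2}}(4\pi r^2)^{-n/2}e^{-|Y-X|^2/4r^2}\,d\mathcal H^n(Y)
\]
is nondecreasing in $r$. There is $\eps_0(n)>0$ such that, if $\Theta(X,t;r)<1+\eps_0$ whenever $|X-X_0|<r$ and $|t-t_0|<r^2$, then $|A|\le C(n)/r$ where $|X-X_0|<r/2$ and $|t-t_0|<r^2/4$.

\smallskip\noindent
\textbf{(F4) Translators over strips} (\cite[Theorems 1.1 and 1.5]{SX}; see \cite[Theorems 2.2 and 2.4]{HIMW}). Let $V$ be a translator over $\Omega^2_b$. Then $b\ge\pi/2$ and $V$ is convex. Set $G(y)=-\log\cos(y\cos\theta)/\cos^2\theta$. Either $V=G(x_2)\pm x_1\tan\theta+c$, or else $\theta>0$, $D^2V>0$ and
\[
V(x_1+a,x_2)-V(a,0)\to G(x_2)\pm x_1\tan\theta\quad\text{in }C^\infty_{loc}\text{ as }a\to\pm\infty .
\]
This fact is used only in Section \ref{S:strip}.

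\begin{definition}
A solution $U$ of \eqref{mcf} on the domain of $\ub$ is \emph{trapped} if $|U-\ub-t|\le C_0$.
\end{definition}

If $u$ is a trapped longtime solution and $t_j\to\infty$, then by (F1) a subsequence of $u(x,t+t_j)-t_j$ converges locally smoothly to a trapped eternal solution. We call it a \emph{forward limit}.

\section{Existence of graphical solutions}\label{S:exist}

We solve Dirichlet problems on ellipsoids and let the ellipsoids grow. In this way the construction uses the comparison principle only on bounded sets.

\begin{lemma}\label{L:dir}
Let $D\subset\R^n$ be an open ellipsoid and $\chi\in C^0(\overline D\times[0,\infty))$. If $n=1$, assume that $\overline D\subset I$ and $\chi=\chi(x,0)+t$. Then \eqref{mcf} has a unique solution with parabolic boundary values $\chi$.
\end{lemma}

\begin{proof}
By comparison and (F1), it suffices to treat smooth $\chi$ on a bounded time interval. Write $D=\{\rho<0\}$ with $\rho$ a strictly convex quadratic. If $n\ge2$, then $\tr a\ge1$, so $\chi-K\rho$ and $\chi+K\rho$ are upper and lower barriers for large $K$. If $n=1$, the upper barrier still works. A lower barrier at an endpoint is a translated grim reaper through the boundary value, with its asymptote very near that endpoint. Now apply (F2).
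\end{proof}

\begin{lemma}\label{L:bar}
Write $x=(x',y)\in\R^{n-1}\times\R$. For $0<\delta\le1$ and $\eps>0$, let
\[
K=2n+2\delta^{-2},\qquad E=\eps e^{Kt}(1+|x'|^2),\qquad P=\delta^2-y^2-E .
\]
Then $\psi=Kt-\log P$ is a supersolution of \eqref{mcf} on $\{P>0\}$.
\end{lemma}

\begin{proof}
Put $S=P+E=\delta^2-y^2\le1$. Since $|DE|\le E$,
\[
a^{nn}(D\psi)=\frac{P^2+|DE|^2}{P^2+|DE|^2+4y^2}\le\frac{S^2}{S^2+4y^2}\le\frac S{\delta^2}.
\]
Also $a^{ij}D_i\psi D_j\psi\le1$. Hence $P\,Q[\psi]\le P+2(n-1)E+2a^{nn}\le KS=P\psi_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exist}]
Let $\Omega=\Omega^n_b$. If $n=1$, rescale so that $b=\pi/2$. If $n\ge2$, the existence argument also applies to $\Omega=\R^n$. Exhaust $\Omega$ by ellipsoids $D_j\Subset\Omega$, and let $u_j$ be the solution on $D_j$ with data $u_0+t$.

Center the barrier $\psi$ at any point. If $\pm u_0\le L$ and $P\le m$ on $\Omega\cap\{P(\cdot,0)>0\}$, then comparison gives
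\begin{equation}\label{C0}
\pm u_j\le L+Kt+\log(m/P)\quad\text{where }P>0 .
\end{equation}
Given $x_0\in\Omega$ and $T>0$, take the center $x_0$, then $\delta$ small, then $\eps$ small. This bounds $u_j$ uniformly near $\{x_0\}\times[0,T]$. By (F1), a subsequence converges to a solution $u$. For $\sigma>0$, comparison on a small ball gives
\[
|u_j(x,t)-u_0(x_0)|\le\sigma+\Lambda(|x-x_0|^2+2nt)\qquad(t\le1),
\]
with $\Lambda$ independent of $j$. So $u$ attains $u_0$ continuously.

Now suppose that $|u_0|>J$ on the layer $b-d<x_n<b$, where $d\le\min(1,b)$. Then $u_0$ has one sign there. Take $\delta=1$, $\eps=de^{-KT}/4$ and the center $(x_0',b+1-d)$. In \eqref{C0} we may use $L=-J$ and $m=2d$. Moreover $P\ge d/4$ when $x'=x_0'$, $b-d/2<x_n<b$ and $t\le T$. Since $x'_0$ is arbitrary,
\[
|u|\ge J-(2n+2)T-\log8\quad\text{for }b-d/2<x_n<b,\ t\le T .
\]
The other side of the slab is symmetric, and $J$ is arbitrary.
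\end{proof}

\begin{remark}\label{R:trap}
If \eqref{close} holds, comparison of $u_j$ with $\ub+t\pm C_0$ shows that $u$ is trapped. If $Q[u_0]\ge0$, then $u_j\ge u_0$. Hence $u_j(x,t+h)\ge u_j(x,t)$ for $h>0$, and so $u_t\ge0$. If $u_0\in C^{2+\alpha}_{loc}$, the local gradient estimate of \cite{EH} and the Schauder estimates hold up to $t=0$, so $u_t$, $Du$ and $D^2u$ are continuous there.
\end{remark}

\section{Dynamical stability of the grim reaper}\label{S:grim}

Here the equation is in divergence form, and one energy estimate suffices. Identifying the limit through the conserved integral is an idea of \cite{WW}.

\begin{proof}[Proof of Theorem \ref{T:grim}]
Let $u$ be a trapped longtime solution starting from $u_0$. Set $w=u-\ub-t$ and $F=\arctan u_x-x$, so that $|w|\le C_0$ and $w_t=F_x$. The number $|F|<\pi$ is the angle between $(1,u_x)$ and $(1,\tan x)$. These vectors are $|w_x|$ apart, and the second has length $1/\cos x$. Therefore $|w_x|\cos x\ge\sin\min(|F|,\frac\pi2)\ge|F|/\pi$. Since $F$ and $w_x$ have the same sign,
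\begin{equation}\label{flux}
F^2\le\pi Fw_x\cos x .
\end{equation}

Let $\eta=\cos^\eps x$. It vanishes on $\partial I$, and $\int_I\eta_x^2\cos x\,dx\le\eps$. By \eqref{flux} and Young's inequality,
\[
(\eta^2w^2)_t-(2\eta^2wF)_x=-2\eta^2Fw_x-4\eta\eta_xwF\le-\eta^2Fw_x+4\pi C_0^2\eta_x^2\cos x .
\]
Integrate over $I\times(0,T)$. There are no lateral boundary terms, because $w$ and $F$ are bounded. Letting $\eps\to0$ and then $T\to\infty$ gives
\begin{equation}\label{energy}
\int_0^\infty\!\!\int_IFw_x\,dx\,dt\le\pi C_0^2 .
\end{equation}
By \eqref{flux}, \eqref{energy} and the Cauchy--Schwarz inequality,
\[
\Big|\int_I\eta\,\big(w(x,T)-w(x,0)\big)\,dx\Big|\le\int_0^T\!\!\int_I|\eta_xF|\,dx\,dt\le\pi C_0\sqrt{\eps T}.
\]
Letting $\eps\to0$, we see that $\int_Iw\,dx$ is constant in time.

By \eqref{energy}, every forward limit has $w_x\equiv0$. By dominated convergence, its value of $w$ is $\frac1\pi\int_I(u_0-\ub)\,dx$. All forward limits therefore agree, which proves the theorem.
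\end{proof}

\section{Dynamical stability of translators over strips in $\R^3$}\label{S:strip}

We show that trapped eternal solutions translate, and then identify them. Let $V$ be a translator over $\Omega^2_b$, and put $\gamma_V(x)=V(x)-V(x_1,0)$. By (F4), $|D_1V|\le\tan\theta$, the function $\gamma_V$ is bounded on each smaller strip, and
\begin{equation}\label{wall}
\gamma_V(x)\to+\infty\quad\text{as }|x_2|\to b,\text{ uniformly in }x_1 .
\end{equation}
For bounded $x_1$, \eqref{wall} follows from completeness and convexity. For large $|x_1|$, it follows from the convergence $\gamma_V(x_1,\cdot)\to G$ and convexity in $x_2$.

The first lemma uses the sliding method, in the manner of the Liouville theorem of Berestycki and Hamel \cite{BH} for travelling fronts.

\begin{lemma}\label{L:slide}
A trapped eternal solution $U$ over $\Omega^2_b$ satisfies $U_t\equiv1$.
\end{lemma}

\begin{proof}
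Fix $h\ne0$. Let $\widetilde U(x,t)=U(x,t+h)-h$, which is also trapped, and let $m=\sup(U-\widetilde U)$. Since $h$ may have either sign, it suffices to show that $m=0$. For any $(a_j,t_j)$, the recentered solutions
\[
U(x+a_je_1,t+t_j)-\ub(a_j,0)-t_j
\]
are locally uniformly bounded. By (F1) they subconverge, and $DU$ is bounded on each smaller strip. The same holds for $\widetilde U$.

We claim that $m=\sup_{x_2=0}(U-\widetilde U)$. For small $\eps>0$, consider
\[
W_\eps=U(x,t)-\widetilde U(x+\eps e_2,t)\quad\text{on }\{0\le x_2<b-\eps\}.
\]
It differs from $\gamma_{\ub}(x)-\gamma_{\ub}(x+\eps e_2)$ by at most $2C_0$. So it is bounded above, and it tends uniformly to $-\infty$ as $x_2\to b-\eps$. Recenter along a maximizing sequence. The limit of $W_\eps$ attains its supremum. It cannot do so where $x_2>0$, since the strong maximum principle would make it constant on that time slice. Hence $\sup W_\eps=\sup_{x_2=0}W_\eps$. Let $\eps\to0$, and argue in the same way for $x_2\le0$. This proves the claim.

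Now recenter along a maximizing sequence for $U-\widetilde U$ in $\{x_2=0\}$, and call the limit $U_\infty$. By the strong maximum principle, $\omega(t)=U_\infty(0,t)-t$ satisfies $\omega(t)-\omega(t+h)=m$ for all $t\le0$. Since $|\omega|\le C_0$, we get $m=0$.
\end{proof}

The second lemma is a case of the uniqueness theorem of \cite{HIMW}. The identity $D_2\omega=0$ below is \cite[Corollary 5.2]{HIMW}, obtained there from Rad\'o's theorem. We use the classical maximum principle for derivatives in two variables \cite[Chapter 12]{GT}.

\begin{lemma}\label{L:wing}
If $V$ is a translator over $\Omega^2_b$ and $V-\ub$ is bounded, then $V=\ub(\cdot+c_1e_1)+c_0$. If $\ub$ is a (tilted) grim reaper plane, one can take $c_1=0$.
\end{lemma}

\begin{proof}
The two functions have the same slopes as $x_1\to\pm\infty$. By (F4), this settles the case of planes, and otherwise both Hessians are positive definite. In that case $DV$ is a diffeomorphism onto $\Sigma=(-\tan\theta,\tan\theta)\times\R$, because $V-p\cdot x$ is proper and bounded below for $p\in\Sigma$. Its inverse is $DV^*$, where $V^*$ is the Legendre transform.

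Let $p=DV(x)$ leave every compact subset of $\Sigma$, with $x_2\to y\in[-b,b]$. If $|y|<b$, then $|x_1|\to\infty$, so $p_2\to G'(y)$. If $y=\pm b$, then $x_2p_2\ge\gamma_V(x)\to\infty$, so $p_2\to\pm\infty$. In both cases $D_2V^*(p)-(G')^{-1}(p_2)\to0$. The same is true of $\ub$. Thus $\omega=V^*-\ub^*$ satisfies $D_2\omega\to0$ as $p$ leaves compact subsets of $\Sigma$.

Both Legendre transforms solve $\tr\big(a(p)(D^2V^*)^{-1}\big)=1$. Subtraction gives $\beta^{ij}D_{ij}\omega=0$, where
\[
\beta=\int_0^1P_s^{-1}aP_s^{-1}\,ds>0,\qquad P_s=D^2\ub^*+sD^2\omega .
\]
Divide by $\beta^{11}$ and differentiate in $p_2$. The result is an elliptic equation for $D_2\omega$ without zeroth order term. Hence $D_2\omega\equiv0$, and then $D_{11}\omega\equiv0$. So $\omega=-c_1p_1-c_0$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:strip}]
Take the trapped solution of Remark \ref{R:trap}. By Lemma \ref{L:slide}, each forward limit is $V+t$ with $Q[V]=1$ and $|V-\ub|\le C_0$. The graph of $V$ is complete by \eqref{wall}, so Lemma \ref{L:wing} applies. Letting $x_1\to\pm\infty$ in $|V-\ub|\le C_0$ gives $|c_0\pm c_1\tan\theta|\le C_0$.
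\end{proof}

\section{Dynamical stability of asymptotically cylindrical translators}\label{S:cyl}

We first prove the local estimate, then the Liouville theorem for Jacobi fields, and finally Theorem \ref{T:cyl}. Throughout, $M_t$ is an eternal flow of entire graphs. For distinct $X,Y\in M_t$, set
\[
\kappa(X,Y)=\frac{2\langle Y-X,\nu(X)\rangle}{|Y-X|^2},\qquad \mu_\pm(X,t)=\sup_{Y\ne X}\big(\pm\kappa(X,Y)\big),\qquad \mu=\mu_++\mu_- .
\]
Let $X$ and $Y$ lie over $x$ and $x+r\omega$, with $|\omega|=1$. Then $\kappa$ extends continuously to $r\in[0,\infty]$. It is a normal curvature at $r=0$ and vanishes at $r=\infty$. So $\mu_\pm$ are maxima over a compact set of parameters. They are continuous and nonnegative, and $-\mu_-g\le A\le\mu_+g$. In particular $H\le n\mu$.

The next lemma is Brendle's inequality \cite[Proposition 2.3]{B}, written in a linear form and extended to the diagonal. On the diagonal we choose a vector field as in Andrews' tensor maximum principle \cite{A07}.

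\begin{lemma}\label{L:support}
Fix $X_0\in M_{t_0}$ and a tangent vector $\xi$ at $X_0$. Near $(X_0,t_0)$ there are smooth functions $\Phi_\pm\le\mu_\pm$ such that, at that point, $\Phi_\pm=\mu_\pm$ and
\begin{equation}\label{support}
\Box\Phi_\pm\le|A|^2\Phi_\pm-4\langle\xi,\nabla\Phi_\pm\rangle+2\Phi_\pm|\xi|^2\mp2A(\xi,\xi).
\end{equation}
\end{lemma}

\begin{proof}
Reversing $\nu$ exchanges the two signs, so we treat $\mu_+$. All derivatives are taken at $(X_0,t_0)$. Put $m=\mu_+(X_0,t_0)$ and $B=mg-A$, so that $B\ge0$ at that point. The last two terms of \eqref{support} add up to $2B(\xi,\xi)$. If $m=0$, take $\Phi=0$. Otherwise there are two cases.

\emph{Case 1: $m=\kappa(X_0,Y_0)$ with $Y_0\ne X_0$.} A sphere of radius $1/m$ is tangent to $M_{t_0}$ at both points. So reflection in $(Y_0-X_0)^\perp$ carries an orthonormal tangent basis $e_i$ at $X_0$ to one at $Y_0$. Take geodesic normal coordinates with these bases, and transport them along normal trajectories. For $X$ near $X_0$, let $Y$ be the point near $Y_0$ with the same coordinates. Put
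\[
\Phi=\kappa(X,Y),\qquad W=Y-X,\qquad q_i=2\langle W,e_i\rangle/|W|^2 .
\]
Then $\Box W=0$ and $\nabla_iW=-q_iW$. Using $\nabla_i\nu=-A_{ij}e_j$, we find
\begin{align*}
\nabla|W|^2&=-2|W|^2q,&\nabla\langle W,\nu\rangle&=-\langle W,\nu\rangle q-\tfrac12|W|^2Aq,\\
\Box|W|^2&=-2|W|^2|q|^2,&\Box\langle W,\nu\rangle&=|A|^2\langle W,\nu\rangle-|W|^2A(q,q).
\end{align*}
Differentiating $\Phi|W|^2=2\langle W,\nu\rangle$ gives $\nabla\Phi=Bq$ and $\Box\Phi=|A|^2\Phi-2B(q,q)$. Now \eqref{support} follows from $B(q-\xi,q-\xi)\ge0$.

\emph{Case 2: $m=A(e,e)$ for a unit vector $e$.} Then $Be=0$. Along the geodesic $Y(s)$ with initial velocity $e$,
\[
\kappa(X_0,Y(s))=m+\tfrac s3(\nabla_eA)(e,e)+O(s^2).
\]
Hence $(\nabla_eA)(e,e)=0$. Let $\xi'=\xi-\langle\xi,e\rangle e$. Extend $e$ to a unit tangent field $Z$ with $\nabla_iZ=\langle e_i,e\rangle\xi'$, and put $\Phi=A(Z,Z)=m-B(Z,Z)$. Since $Be=0$, we have $\nabla_i\Phi=(\nabla_iA)(e,e)$ and
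\[
\Box\Phi=|A|^2\Phi-4(\nabla_eA)(\xi',e)+2B(\xi',\xi').
\]
By the Codazzi equation, $(\nabla_eA)(\xi',e)=\langle\xi',\nabla\Phi\rangle=\langle\xi,\nabla\Phi\rangle$. Also $B(\xi',\xi')=B(\xi,\xi)$. So \eqref{support} holds with equality.
\end{proof}

\begin{proposition}[Local estimate]\label{P:local}
Let $f>0$ be a Jacobi field, let $R>0$, and put $\varphi=(R^2-|X|^2-(2n+1)t)_+$. Then the maximum of $\varphi^2\mu/f$ over $t\ge-R^2$ is attained at $t=-R^2$.
\end{proposition}

\begin{proof}
The function is continuous and has compact support in $t\ge-R^2$. Suppose that it has a positive maximum at a later time. At that point, apply Lemma \ref{L:support} with $\xi=\nabla\log(f/\varphi^2)$, and put $\Phi=\Phi_++\Phi_-$. Then $\varphi^2\Phi/f$ also has a local maximum there, so $\nabla\Phi=\Phi\xi$.

Add the two inequalities \eqref{support}. The terms $A(\xi,\xi)$ cancel, leaving $\Box\Phi\le(|A|^2-2|\xi|^2)\Phi$. We have $\Box\varphi=-1$, and $\Box\log h=\Box h/h+|\nabla\log h|^2$ for any positive $h$. Since $2\nabla\log\varphi=\nabla\log f-\xi$,
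\[
0\le\Box\log\frac{\varphi^2\Phi}f\le-\frac2\varphi+2|\nabla\log\varphi|^2-|\xi|^2-|\nabla\log f|^2=-\frac2\varphi-\frac12|\xi+\nabla\log f|^2 .
\]
This is a contradiction.
\end{proof}

\begin{proposition}[Liouville theorem]\label{P:liou}
Suppose that $M_t$ is asymptotically cylindrical and $H>0$. If $f$ is a Jacobi field and $w=f/H$ is bounded, then $w$ is constant.
\end{proposition}

\begin{proof}
If not, normalize so that $\inf w=0$ and $\sup w=1$. The equation $\Box w=2\langle\nabla\log H,\nabla w\rangle$ is scale invariant. So along a subsequence of the rescaled flows, $w$ converges locally smoothly to a solution $0\le w_\infty\le1$ of the heat equation on the shrinking cylinder. Replacing $w$ by $1-w$ if necessary, we may assume that $w_\infty\not\equiv0$ at time $-2$. By the strong maximum principle, $w_\infty>0$ at time $-1$.

Let $R=1/\lambda_j$ with $j$ large. On $M_{-R^2}\cap\{|X|^2\le(2n+2)R^2\}$ we then have
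\[
w\ge c,\qquad H\ge c/R,\qquad \mu\le C/R,
\]
with positive constants independent of $j$. For the last bound, use smooth convergence with multiplicity one when $|Y-X|\le R$, and $|\kappa|\le2/|Y-X|$ otherwise.

Apply Proposition \ref{P:local} to $f+\eps H$ and let $\eps\to0$. This gives $\varphi^2\mu\le C'R^4f$ for $t\ge-R^2$, with $C'$ independent of $j$. At a fixed point, $\varphi/R^2\to1$ as $j\to\infty$. Hence $H\le n\mu\le nC'f$ everywhere, contradicting $\inf w=0$.
\end{proof}

To verify the hypotheses of Proposition \ref{P:liou}, we use White's one-sided area comparison \cite{W00}, as Park does.

\begin{lemma}\label{L:mult}
Let $\ub$ be as in Theorem \ref{T:cyl}, and let $U$ be a trapped eternal solution with $U_t\ge0$. Then $U_t>0$, and $M_t=\Graph(U(\cdot,t))$ is asymptotically cylindrical.
\end{lemma}

\begin{proof}
If $U_t$ vanished at a point, it would vanish at all earlier times by the strong maximum principle. This is impossible for a trapped solution.

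Let $N^j_t$ and $\overline N{}^j_t$ be the rescalings by $\lambda_j$ of the graphs of $U$ and $\ub+t-C_0$. The first lies above the second, at vertical distance at most $2C_0\lambda_j$. So $N^j_t$ converges locally in the Hausdorff sense to the cylinder $\mathcal C_t$ of Definition \ref{D:cyl}.

Extend the normal $\nu$ of $N^j_t$ to be constant on vertical lines. Then $\operatorname{div}\nu=-H\le0$. For $0\le\phi\in C^1_c(\R^{n+1})$, integrate $\operatorname{div}(\phi\nu)\le|D\phi|$ over the region below $N^j_t$, and over the region between the two graphs. This gives
\[
\int_{N^j_t}\phi\le\int_{\R^{n+1}}|D\phi|,\qquad \int_{N^j_t}\phi\le\int_{\overline N{}^j_t}\phi+C(\phi)C_0\lambda_j .
\]
The first inequality bounds the area ratios uniformly. The second yields
\begin{equation}\label{area}
\limsup_{j\to\infty}\int_{N^j_t}\phi\le\int_{\mathcal C_t}\phi\qquad(t<0).
\end{equation}
By the area bound, \eqref{area} also holds when $\phi$ is a Gaussian.

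Fix $X_0\in\mathcal C_{t_0}$. Choose $t_1<t_0$ so that the cylinder has $\Theta(X_0,t_0;\sqrt{t_0-t_1})<1+\eps_0$. By \eqref{area} and the area bound, $N^j$ has $\Theta(X,t;\sqrt{t-t_1})<1+\eps_0$ for all large $j$ and all $(X,t)$ in a fixed neighborhood of $(X_0,t_0)$. Now (F3) bounds the curvature near $(X_0,t_0)$. So the convergence is smooth, with at least one sheet, and \eqref{area} allows only one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cyl}]
Take the solution of Remark \ref{R:trap}, and let $U$ be a forward limit. It is trapped and eternal, and $U_t\ge0$. We must show that $U-\ub-t$ is constant.

\emph{Step 1: a family joining $U$ to the translator.} For $|s|\le C_0$, let
\[
\chi^s=\max\{U,\ \ub+t+s\}.
\]
Let $U^s_j$ be the solution on $B_j(0)\times[-j,\infty)$ with data $\chi^s$, given by Lemma \ref{L:dir}. By comparison, $\chi^s\le U^s_j\le\ub+t+C_0$. Since $U_t\ge0$, for $0\le h\le C_0-s$ we have
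\[
\chi^s(x,t)\le\chi^{s+h}(x,t)\le\chi^s(x,t+h)\le U^s_j(x,t+h).
\]
A second comparison gives $U^s_j(x,t)\le U^{s+h}_j(x,t)\le U^s_j(x,t+h)$. With (F1), this makes the family locally equicontinuous in $(s,x,t)$. So a subsequence converges, for all $s$ at once, to trapped eternal solutions $U^s$ with
\begin{equation}\label{family}
U^s(x,t)\le U^{s+h}(x,t)\le U^s(x,t+h),\qquad U^{-C_0}=U,\qquad U^{C_0}=\ub+t+C_0 .
\end{equation}
In particular $U^s_t\ge0$, so Lemma \ref{L:mult} applies to every $U^s$.

\emph{Step 2: the derivative in $s$.} Fix $s<C_0$, and put $q_h=(U^{s+h}-U^s)/h$. By \eqref{family}, these functions are locally uniformly bounded. They solve linear parabolic equations whose coefficients converge locally smoothly as $h\downarrow0$. So along some sequence $h\downarrow0$, they converge locally smoothly to a solution $q$ of the linearization of \eqref{mcf} at $U^s$. By \eqref{family}, $0\le q\le U^s_t$. Thus $f=q/v$ is a Jacobi field with $0\le f\le H$. Proposition \ref{P:liou} gives $q=\alpha U^s_t$ for a constant $\alpha$.

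\emph{Step 3: integration in $s$.} Since $U^s$ is trapped and $U^s_t>0$, each $X=(x,z)\in\R^{n+1}$ has a unique arrival time $T^s=T^s(X)$, defined by $U^s(x,T^s)=z$. By \eqref{family}, $0\le T^s-T^{s+h}\le h$. Moreover
\[
U^s(x,T^s)-U^s(x,T^{s+h})=h\,q_h(x,T^{s+h}).
\]
So along the sequence of Step 2, $(T^s-T^{s+h})/h\to\alpha$ at every $X$. For any two points $X$ and $X'$, the Lipschitz function $s\mapsto T^s(X)-T^s(X')$ therefore has derivative zero wherever it is differentiable. Hence it is constant.

It follows that $T^{-C_0}-T^{C_0}$ does not depend on $X$. Since $T^{C_0}=z-\ub(x)-C_0$, we conclude that $U=\ub+t+c$. Finally $|c|\le C_0$, because $U$ is trapped.
\end{proof}

\end{document}
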